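\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\TP{{\mathbb{TP}}}
\def\ba{{\boldsymbol a}}
\def\bb{{\boldsymbol b}}
\def\bl{{\boldsymbol\lambda}}
\def\bmu{{\boldsymbol\mu}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\bf Complete addition laws on the tropical Hesse pencil\\ and on tropical abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the group law on the tropical Hesse curve is given at all pairs of points by one max-plus formula of bidegree $(3,3)$, and that no such formula is quadratic in either point.
More generally, for a tropical abelian variety of any dimension embedded by theta functions of level $N\geq3$, we determine all the bidegrees in which one formula suffices.
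For $N\geq4$ and a symmetric choice of the unit the least bidegree is $(2,2)$, whereas for three times a principal polarization it is $(3,3)$.
In each possible bidegree, a formula valid everywhere is also obtained by ultradiscretizing, term by term, a single addition formula for complex theta functions.
\end{abstract}

%-------------------------------------%
\section{Introduction}
%-------------------------------------%
The Hesse cubic curve is the image of an elliptic curve under the theta functions of level three, and its group law is expressed by biquadratic polynomials in these coordinates \cite{AD09,KKNT09}.
The bounded part of a tropical elliptic curve is also a group \cite{Vigeland09}.
Translation in this group produces the ultradiscrete QRT maps \cite{N08}, and duplication produces solvable chaotic maps \cite{KKNT09}, so it is useful to have the group law in closed form.
For the tropical Hesse curve, Nobe \cite{N11,N11b} derived three biquadratic max-plus formulae from the addition formulae for the level-three theta functions.
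Each of them is valid on six of the nine products of two edges, and one has to locate the two points before choosing a formula.

Over $\C$ such a division into cases cannot be avoided.
Lange and Ruppert \cite{LR85} showed that a projectively normal abelian variety has addition laws of bidegree $(m,n)$ whenever $m,n\geq2$, except that bidegree $(2,2)$ requires the line bundle to be symmetric.
Every such law has exceptional pairs of points.
Two laws are needed to cover all pairs on a Weierstrass cubic \cite{BL95}, and at least $g+1$ are needed in dimension $g$ \cite{AKR12}.
On the tropical side, Chan and Sturmfels \cite{CS13} described the tropicalized graph of the group law of a honeycomb cubic.
In higher dimension, tropical theta functions have been studied in \cite{MZ08,FRSS,Sumi}, and Kawaguchi and Yamaki \cite{KY} proved that those of level at least three embed a tropical abelian variety homeomorphically into a tropical projective space.
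The tropical Fay identity \cite{IT08} is an addition theorem in higher genus, but it does not express the coordinates of a sum.
We know of no earlier formula for the group law in these coordinates when $g\geq2$.

In this paper, we show that one tropical formula is enough, in every dimension and at every level $N\geq3$, and we find its possible bidegrees exactly (theorems \ref{thm:law} and \ref{thm:class}).
For $N\geq4$ they are the bidegrees in the list of Lange and Ruppert.
For three times a principal polarization the list is shorter: both degrees must be at least three.
Thus the division into cases in \cite{N11,N11b} is forced in bidegree $(2,2)$, and it disappears in bidegree $(3,3)$, where each coordinate of the sum on the tropical Hesse curve is the maximum of twelve monomials (corollary \ref{cor:hesse}).
We also extend Nobe's three formulae to $3^g$ biquadratic formulae in dimension $g$ (theorem \ref{thm:three}), and we lift the formulae valid everywhere to identities among complex theta functions (theorem \ref{thm:lift}).

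Two classical ideas are used.
Following \cite{LR85}, we describe an addition law by the common factor which multiplies the coordinates of the sum.
We expand products of theta functions by completing squares, as in the usual multiplication formula \cite{Mumford66}.
The additional difficulty is that the unwanted terms of such a product cannot be subtracted in max-plus algebra.
We show instead, by an inequality for lattices, that they never exceed the wanted ones.

%-------------------------------------%
\section{Tropical Hesse pencil and tropical abelian varieties}
%-------------------------------------%
\subsection{Tropical Hesse pencil}
For $\kappa>0$, the tropical Hesse curve $C_\kappa$ is the corner locus of $\max(3X,3Y,0,\kappa+X+Y)$.
Its bounded part $\bar C_\kappa$ is the triangle with vertices
\begin{align*}
V_1=(\kappa,\kappa),\qquad V_2=(-\kappa,0),\qquad V_3=(0,-\kappa).
\end{align*}
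Let $E_r$ be the edge from $V_r$ to $V_{r+1}$, with subscripts modulo $3$.
The lattice length measured from $V_1$ identifies $\bar C_\kappa$ with the group $\R/3\kappa\Z$.
We use homogeneous coordinates $x=(x_0,x_1,x_2)$, with $(X,Y)=(x_1-x_0,x_2-x_0)$.

For $k,l\in\Z/3\Z$ put
\begin{align}
H^{l}_k(x,y):=\max\left(2x_i+y_j+y_{j+1},\ x_{i'}+x_{i'+1}+2y_{j'}\right),
\label{eq:nobe}
\end{align}
where the subscripts are determined by $i+j\equiv i'+j'\equiv k+1$, $i-j\equiv l+1$, and $i'-j'\equiv l$.
In this notation the known addition formulae read as follows.

\begin{theorem}[See {\cite[Corollary 1]{N11b}} and \cite{N11}]\label{thm:nobe}
Let $x\in E_r$ and $y\in E_{r'}$.
If $r'-r\not\equiv1-l \pmod 3$, then $(H^l_0,H^l_1,H^l_2)(x,y)$ is the sum of $x$ and $y$ on $\bar C_\kappa$.
\end{theorem}

\subsection{Ultradiscrete theta functions}
Let $g\geq1$, let $\langle\ ,\ \rangle$ be an inner product on $\R^g$, and let $\Lambda\subset\Gamma$ be lattices of rank $g$.
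The torus $A:=\R^g/\Lambda$, on which the slopes $2\langle p,\cdot\rangle$ with $p\in\Gamma$ are declared to be integral, is a polarized tropical abelian variety.
Every polarized tropical abelian variety has this form.
For $a\in K:=\Gamma/\Lambda$ define the ultradiscrete (or tropical) theta function \cite{MZ08,Sumi}
\begin{align*}
\vartheta_a(u):=\max_{p\in a+\Lambda}\left(2\langle p,u\rangle-|p|^2\right)=|u|^2-d_a(u),
\qquad
d_a(u):=\dist(u,a+\Lambda)^2 .
\end{align*}
Since $d_a$ is $\Lambda$-periodic, $\vartheta:=(\vartheta_a)_{a\in K}$ defines a map $A\to\TP^{|K|-1}$.

We say that $A$ is \emph{of level $N$} if $\Lambda\subset N\Gamma$, that is, if the polarization is divisible by $N$.
The equality $\Lambda=N\Gamma$ means that it is $N$ times a principal polarization.
We say that $A$ is \emph{base point free} if, for every $u\in\R^g$, some coset $a+\Lambda$ has a unique point nearest to $u$.
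This holds at every level $N\geq2$.
Indeed, if $p\in\Gamma$ is nearest to $u$, then $2\langle u-p,\gamma\rangle\leq|\gamma|^2$ for all $\gamma\in\Gamma$, and hence $2\langle u-p,\mu\rangle\leq|\mu|^2/N<|\mu|^2$ for all nonzero $\mu\in\Lambda$.

Fix a point $o\in\R^g$ as the unit of addition, so that the sum of the points $u$ and $v$ of $A$ is $u+v-o$.
When $2o\in\Gamma$, the inversion $u\mapsto2o-u$ permutes the coordinates.
This is the counterpart of a symmetric line bundle.

The tropical Hesse curve is the case
\begin{align}
g=1,\qquad |u|^2=\frac{u^2}{2\kappa},\qquad \Gamma=\kappa\Z,\qquad\Lambda=3\kappa\Z,\qquad o=\frac{3\kappa}{2}.
\label{eq:hessedata}
\end{align}
Here $x_j=\vartheta_{j\kappa}(u)=\max_{l\equiv j}(lu-l^2\kappa/2)$.
As $u$ runs through $[-3\kappa/2,3\kappa/2]$, the point $(X,Y)$ runs through $E_1$, $E_2$, and $E_3$ with unit lattice speed, starting and ending at $V_1$.

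\subsection{Addition laws}
Let $x=(x_a)_{a\in K}$ and $y=(y_a)_{a\in K}$ be variables.
For $\ba=(a_1,\ldots,a_m)\in\Gamma^m$ write $x_\ba:=x_{a_1}+\cdots+x_{a_m}$, with subscripts read in $K$.
A tropical polynomial of bidegree $(m,n)$ is the maximum of finitely many monomials $c+x_\ba+y_\bb$, where $c\in\R$, $\ba\in\Gamma^m$, and $\bb\in\Gamma^n$.
A family $F=(F_k)_{k\in K}$ of such polynomials is said to be \emph{valid} at $(u,v)$ if
\begin{align*}
F(\vartheta(u),\vartheta(v))=\vartheta(u+v-o)\qquad\mbox{in $\TP^{|K|-1}$}.
\end{align*}
If $F$ is valid everywhere, we call it a \emph{complete addition law}.
Adding $x_0$ or $y_0$ to all the $F_k$ raises the bidegree and preserves completeness.

%-------------------------------------%
\section{Addition of points on tropical abelian varieties}
%-------------------------------------%
\subsection{Admissible monomials}
For an $m$-tuple $\ba$ of vectors, denote its mean by $\bar\ba$ and put
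\begin{align*}
W(\ba):=\sum_i|a_i-\bar\ba|^2=\frac1m\sum_{i<j}|a_i-a_j|^2,
\qquad
\Delta(\ba,\bl):=W(\ba+\bl)-W(\ba).
\end{align*}
Since $\sum_i|u-a_i|^2=m|u-\bar\ba|^2+W(\ba)$, we have, for $\ba\in\Gamma^m$,
\begin{align}
M_\ba(u):=\sum_id_{a_i}(u)-W(\ba)
=\min_{\bl\in\Lambda^m}\left(m|u-\bar\ba-\bar\bl|^2+\Delta(\ba,\bl)\right).
\label{eq:M}
\end{align}
At $x=\vartheta(u)$ the monomial $x_\ba+W(\ba)$ takes the value $m|u|^2-M_\ba(u)$.
The terms of \eqref{eq:M} with constant $\bl$ are the ones that we want.
To control the others we introduce, for a lattice $L\subset\R^g$ and $z\in\R^g$,
\begin{align*}
\omega_L(z):=\inf\Big\{\sum_it_i|l_i-z|^2\ \Big|\ z=\sum_it_il_i\mbox{ is a convex combination of points }l_i\in L\Big\}.
\end{align*}
This function is even and $L$-periodic.
It is subadditive, as one sees by giving $l_i+l'_j$ the weight $t_it'_j$.
Moreover,
\begin{align}
\omega_L(z)=\dist(z,L)^2\qquad\mbox{if $2z\in L$},
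\label{eq:half}
\end{align}
because $z$ is then the midpoint of two of its nearest points in $L$.

\begin{lemma}\label{lem:osc}
Let $f$ be an $L$-periodic function such that $f(u)-r|u|^2$ is concave, where $r\geq0$.
Then $f(u+z)\leq f(u)+r\,\omega_L(z)$ for all $u$ and $z$.
\end{lemma}

\begin{proof}
If $z=\sum t_il_i$, then $u=\sum t_i(u+z-l_i)$.
Concavity and periodicity give
\begin{align*}
f(u)-r|u|^2\geq\sum_it_i\left(f(u+z)-r|u+z-l_i|^2\right)=f(u+z)-r|u|^2-r\sum_it_i|l_i-z|^2 .
\end{align*}
Now take the infimum over the convex combinations.
\end{proof}

We call $\ba\in\Gamma^m$ \emph{admissible} if
\begin{align}
\Delta(\ba,\bl)\geq\omega_\Lambda(\bar\bl)+(m-1)\,\omega_\Gamma(\bar\bl)\qquad\mbox{for all $\bl\in\Lambda^m$}.
\label{eq:adm}
\end{align}
We say that the condition $(\mathrm P_m)$ holds if every point of $\frac1m\Gamma$ is the mean of an admissible $m$-tuple.

For $m=2$ put $\delta=a_1-a_2$ and $\mu=\lambda_1-\lambda_2$, so that $\bar\bl\in\mu/2+\Lambda$.
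By \eqref{eq:half}, the inequality \eqref{eq:adm} becomes
\begin{align}
\tfrac12|\mu|^2+\langle\delta,\mu\rangle\geq\dist(\mu/2,\Lambda)^2+\dist(\mu/2,\Gamma)^2\qquad\mbox{for all $\mu\in\Lambda$}.
\label{eq:P2}
\end{align}
Thus $(\mathrm P_2)$ says that every class of $\Gamma/2\Gamma$ contains a vector $\delta$ satisfying \eqref{eq:P2}.

We call $\ba\in\Gamma^m$ \emph{minimal} if it minimizes $W$ among the tuples in $\Gamma^m$ with the same mean.
Every point of $\frac1m\Gamma$ is the mean of a minimal tuple.

\begin{lemma}\label{lem:min}
Let $A$ be of level $N\geq3$, and let $\ba\in\Gamma^m$ be minimal, where $m=2$ or $3$.
Then
\begin{align}
\Delta(\ba,\bl)\geq\left(1-\frac2N\right)W(\bl)\qquad\mbox{for all $\bl\in\Lambda^m$},
\label{eq:pen}
\end{align}
and $\ba$ is admissible unless $(m,N)=(2,3)$.
In particular, $(\mathrm P_3)$ holds for $N\geq3$ and $(\mathrm P_2)$ holds for $N\geq4$.
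\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$, replacing $(a_i,a_j)$ with $(a_i-\gamma,a_j+\gamma)$ changes $W$ by $2|\gamma|^2-2\langle a_i-a_j,\gamma\rangle$.
Hence $|\langle a_i-a_j,\gamma\rangle|\leq|\gamma|^2$.
We apply this to $\gamma=(\lambda_i-\lambda_j)/N$ in
\begin{align*}
\Delta(\ba,\bl)=\frac1m\sum_{i<j}\left(|\lambda_i-\lambda_j|^2+2\langle a_i-a_j,\lambda_i-\lambda_j\rangle\right)
\end{align*}
and obtain \eqref{eq:pen}.

The points $\lambda_i$ with equal weights give
\begin{align}
\omega_\Lambda(\bar\bl)\leq W(\bl)/m.
\label{eq:omW}
\end{align}
Choose $r\in\{0,\pm1\}$ congruent to $N$ modulo $m$.
Then $(N-r)\bar\bl\in\Lambda$, so the points $l_i:=((N-r)\bar\bl+r\lambda_i)/N$ belong to $\Gamma$.
They satisfy $l_i-\bar\bl=r(\lambda_i-\bar\bl)/N$, whence $\omega_\Gamma(\bar\bl)\leq r^2W(\bl)/(mN^2)$.
It is therefore enough to check that
\begin{align*}
\frac1m+\frac{(m-1)r^2}{mN^2}\leq1-\frac2N .
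\end{align*}
For $(m,N)=(2,4)$ and $(3,3)$ we have $r=0$, and equality holds.
For $m=2$ and $N\geq5$ we use $\frac12+\frac1{50}<\frac35$, and for $m=3$ and $N\geq4$ we use $\frac13+\frac1{24}<\frac12$.
\end{proof}

\subsection{Addition formula}\label{sec:formula}
Let $m,n\in\{2,3\}$.
Assume $(\mathrm P_m)$ and $(\mathrm P_n)$, and assume also $2o\in\Gamma$ if $m=n=2$.
For $\alpha\in\frac1m\Gamma$ choose an admissible $m$-tuple $\ba(\alpha)$ with mean $\alpha$, in such a way that $\ba(\alpha+\nu)=\ba(\alpha)+(\nu,\ldots,\nu)$ for $\nu\in\Lambda$.
Choose $n$-tuples $\bb(\beta)$ for $\beta\in\frac1n\Gamma$ likewise.

First we construct the common factor.
Put
\begin{align}
R(u,v):=m|u|^2+n|v|^2-|u+v|^2=|u-v|^2+(m-2)|u|^2+(n-2)|v|^2,
\label{eq:R}
\end{align}
and take $\xi_0,\eta_0\in\R^g$ such that
\begin{align}
(m-1)\xi_0-\eta_0+o\in\Gamma,\qquad(n-1)\eta_0-\xi_0+o\in\Gamma.
\label{eq:xi0}
\end{align}
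If $(m,n)\neq(2,2)$, the matrix of this system is invertible; if $m=n=2$, we take $(\xi_0,\eta_0)=(-o,0)$.
Let $J:=(\xi_0+\Gamma)\times(\eta_0+\Gamma)$.
When $m=n=2$ we identify the pairs $(\xi,\eta)\in J$ which have the same difference $\xi-\eta$.
Define
\begin{align*}
s(u,v):=\min_{(\xi,\eta)\in J}R(u-\xi,v-\eta),
\qquad
T_k(u,v):=d_k(u+v-o)+s(u,v).
\end{align*}
The function $s$ is $\Gamma$-periodic in each variable.

Let $I_k:=(k+o+\Lambda)\times J$.
To $(\sigma,\xi,\eta)\in I_k$ we attach $\rho:=\sigma-\xi-\eta$ and
\begin{align}
\alpha:=\xi+\frac\rho m,\qquad\beta:=\eta+\frac\rho n,\qquad c:=\left(1-\frac1m-\frac1n\right)|\rho|^2 .
\label{eq:abc}
\end{align}
For $m=n=2$ the values $\alpha,\beta,c$ are compatible with the identification in $J$.
By \eqref{eq:xi0} we have $\alpha\in\frac1m\Gamma$ and $\beta\in\frac1n\Gamma$.
Completing squares, we find
\begin{align}
|u+v-\sigma|^2+R(u-\xi,v-\eta)=m|u-\alpha|^2+n|v-\beta|^2+c,
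\label{eq:square}
\end{align}
and hence
\begin{align}
T_k(u,v)=\min_{I_k}\left(m|u-\alpha|^2+n|v-\beta|^2+c\right).
\label{eq:T}
\end{align}

Call a triple $(\alpha,\beta,c)\in\frac1m\Gamma\times\frac1n\Gamma\times\R$ a \emph{majorant} of $T_k$ if $T_k(u,v)\leq m|u-\alpha|^2+n|v-\beta|^2+c$ for all $u$ and $v$.
The triples \eqref{eq:abc} are majorants.

\begin{lemma}\label{lem:maj}
If $(\alpha,\beta,c)$ is a majorant of $T_k$, then so are
\begin{align*}
\left(\alpha+\bar\bl,\ \beta,\ c+\Delta(\ba(\alpha),\bl)\right)
\qquad\mbox{and}\qquad
\left(\alpha,\ \beta+\bar\bmu,\ c+\Delta(\bb(\beta),\bmu)\right)
\end{align*}
for all $\bl\in\Lambda^m$ and $\bmu\in\Lambda^n$.
Consequently $T_k(u,v)\leq M_{\ba(\alpha)}(u)+M_{\bb(\beta)}(v)+c$.
\end{lemma}

\begin{proof}
Fix $v$.
Both $d_k(u+v-o)-|u|^2$ and $s(u,v)-(m-1)|u|^2$ are minima of affine functions of $u$, and so they are concave.
Apply lemma \ref{lem:osc} to $d_k$ with $L=\Lambda$ and to $s$ with $L=\Gamma$.
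Together with \eqref{eq:adm}, this gives
\begin{align*}
T_k(u,v)&\leq T_k(u-\bar\bl,v)+\omega_\Lambda(\bar\bl)+(m-1)\,\omega_\Gamma(\bar\bl)\\
&\leq m|u-\alpha-\bar\bl|^2+n|v-\beta|^2+c+\Delta(\ba(\alpha),\bl).
\end{align*}
The argument for the second variable is the same.
The last assertion follows by making the two steps in succession and using \eqref{eq:M}.
\end{proof}

On the other hand, $\bl=0$ in \eqref{eq:M} shows that $M_{\ba(\alpha)}(u)\leq m|u-\alpha|^2$, and similarly $M_{\bb(\beta)}(v)\leq n|v-\beta|^2$.
Comparing this with \eqref{eq:T} and lemma \ref{lem:maj}, we get
\begin{align}
T_k(u,v)=\min_{I_k}\left(M_{\ba(\alpha)}(u)+M_{\bb(\beta)}(v)+c\right).
\label{eq:TM}
\end{align}
Subtracting both sides from $m|u|^2+n|v|^2$ turns the right-hand side into a tropical polynomial in $\vartheta(u)$ and $\vartheta(v)$.
It turns the left-hand side into $\vartheta_k(u+v-o)$ plus a function independent of $k$.
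Thus we have proved the following theorem.

\begin{theorem}\label{thm:law}
Let $m,n\in\{2,3\}$.
Assume $(\mathrm P_m)$ and $(\mathrm P_n)$, and assume $2o\in\Gamma$ if $m=n=2$.
Then
\begin{align}
F_k(x,y):=\max_{I_k}\left(x_{\ba(\alpha)}+y_{\bb(\beta)}+W(\ba(\alpha))+W(\bb(\beta))-c\right)\qquad(k\in K)
\label{eq:F}
\end{align}
is a complete addition law of bidegree $(m,n)$.
The set $I_k$ may be replaced with any subset in which the minimum \eqref{eq:T} is attained for every $(u,v)$.
\end{theorem}

The maximum in \eqref{eq:F} is in effect finite.
Indeed, $x_{\ba(\alpha)}+W(\ba(\alpha))$ and $y_{\bb(\beta)}+W(\bb(\beta))$ depend only on $\alpha$ and $\beta$ modulo $\Lambda$, and for each pair of classes only the least value of $c\geq0$ matters.

For $m=n=2$ we have $c=0$, and $(\alpha,\beta)$ ranges over the pairs in $\frac12\Gamma$ with $\alpha+\beta\in k+o+\Lambda$.
Lemma \ref{lem:min} then gives the following corollary.

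\begin{corollary}\label{cor:biq}
Let $A$ be of level $N\geq4$, and let $2o\in\Gamma$.
For $\alpha\in\frac12\Gamma$ let $\delta_\alpha$ be a shortest vector of $2\alpha+2\Gamma$, chosen once for each class, and put
$Q_\alpha(x):=x_{\alpha+\delta_\alpha/2}+x_{\alpha-\delta_\alpha/2}+\frac12|\delta_\alpha|^2$.
Then
\begin{align*}
F_k(x,y)=\max_{\alpha\in\frac12\Gamma/\Lambda}\left(Q_\alpha(x)+Q_{k+o-\alpha}(y)\right)
\end{align*}
is a complete addition law of bidegree $(2,2)$.
\end{corollary}

For example, take $g=1$, $\Gamma=\kappa\Z$, $\Lambda=N\kappa\Z$, and $o=\kappa/2$.
Up to a common constant, the law is then
\begin{align}
F_k(x,y)=\max_{i+j\equiv k\ (\mathrm{mod}\ N)}\max\left(2x_i+y_j+y_{j+1},\ x_i+x_{i+1}+2y_j\right)\qquad(N\geq4),
\label{eq:ell}
\end{align}
which does not involve $\kappa$.

\subsection{Addition on the tropical Hesse curve}
Now we apply theorem \ref{thm:law} to \eqref{eq:hessedata}, with $m=n=3$ and $\xi_0=\eta_0=\kappa/2$.
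We write points of $\R$ in units of $\kappa$.
Thus $\xi,\eta\in\frac12+\Z$, $\sigma\in k+\frac32+3\Z$, and $\rho\in\frac12+\Z$.

Suppose that $(\sigma,\xi,\eta)$ attains the minimum \eqref{eq:T} at $(u,v)$.
Comparison with $(\xi\pm1,\eta\pm1)$ shows that $u+v-\xi-\eta$ lies in $[-1,1]$, and comparison with $\sigma\pm3$ shows that $u+v-\sigma$ lies in $[-\frac32,\frac32]$.
Hence $-\frac52\leq\rho\leq\frac52$.
If $\rho=\pm\frac52$, then $u+v-\sigma=\mp\frac32$, and $\sigma$ can be replaced with $\sigma\mp3$.
It therefore suffices to keep $\rho=\frac32e$ and $\rho=-\frac12e$, where $e=\pm1$.

For $\rho=\frac32e$ put $i=\xi+\frac e2$ and $j=\eta+\frac e2$.
The minimal triples with means $\alpha$ and $\beta$ are $(i,i,i)$ and $(j,j,j)$, and the coefficient in \eqref{eq:F} is $-3\kappa/8$.
For $\rho=-\frac12e$ put $i=\xi-\frac e2$ and $j=\eta-\frac e2$.
The minimal triples are $(i,i,i+e)$ and $(j,j,j+e)$, and the coefficient is $\kappa/3+\kappa/3-\kappa/24=5\kappa/8$.
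In both cases $i+j=\sigma-\frac e2\equiv k+e\pmod3$.
Adding $3\kappa/8$ to every $F_k$, we arrive at the following formula.

\begin{corollary}\label{cor:hesse}
For $k\in\Z/3\Z$ put
\begin{align*}
F_k(x,y):=\max_{e=\pm1}\ \max_{i+j\equiv k+e}\ \max\left(3x_i+3y_j,\ \kappa+2x_i+x_{i+e}+2y_j+y_{j+e}\right),
\end{align*}
where the subscripts lie in $\Z/3\Z$.
Then the sum of any two points $(X,Y)$ and $(X',Y')$ of $\bar C_\kappa$, with unit $V_1$, is
\begin{align*}
(F_1-F_0,\ F_2-F_0)\qquad\mbox{evaluated at $x=(0,X,Y)$ and $y=(0,X',Y')$.}
\end{align*}
\end{corollary}

For instance, $x=y=(0,-\kappa,0)$ gives $F=(\kappa,\kappa,0)$, which is the relation $V_2+V_2=V_3$.
On $\bar C_\kappa$ we have $\kappa=\max(3X,3Y,0)-X-Y$.
After this substitution, one expression gives the addition on all the nonsingular members of the pencil.

%-------------------------------------%
\section{Bidegrees of complete addition laws}
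%-------------------------------------%
\subsection{Necessary conditions}
Next we show that the hypotheses of theorem \ref{thm:law} cannot be dropped.
Let $A$ be base point free, and let $F$ be an arbitrary complete addition law of bidegree $(m,n)$.
Put
\begin{align*}
f_k(u,v):=m|u|^2+n|v|^2-F_k(\vartheta(u),\vartheta(v)).
\end{align*}
This is the minimum of finitely many functions of the form $c+\sum_i d_{a_i}(u)+\sum_j d_{b_j}(v)$.
Hence it is $\Lambda$-periodic in each variable, and it is the minimum of a locally finite family of functions $m|u-\alpha|^2+n|v-\beta|^2+c$, where $\alpha$ and $\beta$ are means of $m$ and $n$ points of $\Gamma$.
Completeness means that
\begin{align*}
f_k(u,v)=d_k(u+v-o)+h(u,v)
\end{align*}
with a periodic function $h$ independent of $k$.
Near any given point there are $k\in K$ and $\sigma\in o+\Gamma$ such that $d_k(u+v-o)=|u+v-\sigma|^2$.
It follows that $h-R$, with $R$ as in \eqref{eq:R}, is piecewise affine and locally concave, and therefore concave.
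On each of its domains of linearity we have
\begin{align}
h(u,v)=m|u-\alpha|^2+n|v-\beta|^2+c-|u+v-\sigma|^2
\label{eq:h}
\end{align}
for some $\alpha,\beta,c,\sigma$ as above.
The same description applies to $h(\cdot,v)$ for every fixed $v$.

\begin{lemma}\label{lem:nec}
The bidegree of $F$ satisfies the following conditions.
\begin{enumerate}
\item[\rm(i)] $m\geq2$ and $n\geq2$.
\item[\rm(ii)] If $m=n=2$, then $2o\in\Gamma$.
\item[\rm(iii)] If $m=2$ or $n=2$, then $(\mathrm P_2)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
The roles of $m$ and $n$ can be exchanged, so in (i) and (iii) we consider only $m$.

(i) If $m\leq1$, we may raise the degree and assume $m=1$.
Fix $v\notin o+\Gamma$.
Since $R$ is affine in $u$, the function $h(\cdot,v)$ is concave and periodic, and hence constant.
Then \eqref{eq:h} gives $\alpha=\sigma-v$.
This is impossible, because $\alpha\in\Gamma$ and $\sigma\in o+\Gamma$.

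(ii) The concave function $h-|u-v|^2$ is invariant under translation by $(\lambda,\lambda)$ for $\lambda\in\Lambda$.
It is therefore constant along these directions, and so $h(u+w,v+w)=h(u,v)$ for all $w\in\R^g$.
Differentiating \eqref{eq:h} with respect to $w$, we find $\sigma=\alpha+\beta\in\frac12\Gamma$.
Hence $2o\in\Gamma$.

(iii) Let $\delta_0\in\Gamma$.
Put $\tau:=\delta_0/2$, fix $v:=o+\tau$, and omit $v$ from the notation.
By \eqref{eq:h}, each piece of $h$ has the form $|u-\xi|^2+c_\xi$, where $\xi=2\alpha+v-\sigma\in\tau+\Gamma$.
Since $h-|u|^2$ is concave, $h$ is the minimum of these pieces.
By periodicity the $c_\xi$ take finitely many values.
Let $c_{\xi_1}$ be the least of them.
After adding a constant to all the $F_k$, we may assume $c_{\xi_1}=0$.
Then
\begin{align*}
h(\xi_1+z)\geq\dist(z,\Gamma)^2\quad\mbox{for all $z$},
\qquad
h(\xi_1+z)=|z|^2\quad\mbox{for small $z$}.
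\end{align*}
Take $k:=\xi_1+\tau$, which belongs to $\Gamma$.
We have $d_k(\xi_1+z+\tau)=\dist(z,\Lambda)^2$, and therefore
\begin{align}
f_k(\xi_1+z)\geq\dist(z,\Lambda)^2+\dist(z,\Gamma)^2,
\label{eq:lower}
\end{align}
while $f_k(\xi_1+z)=2|z|^2$ for small $z$.

Some monomial of $F_k$ must attain the latter value on an open set.
That is, there are $\ba\in\Gamma^2$ and $c\in\R$ such that $f_k\leq c+d_{a_1}+d_{a_2}$ everywhere, and
\begin{align*}
c+|u-a_1|^2+|u-a_2|^2=2|u-\xi_1|^2
\end{align*}
on an open set, hence identically.
It follows that $\bar\ba=\xi_1$ and $c=-W(\ba)$, so that $f_k\leq M_\ba$.
By \eqref{eq:M} we get $f_k(\xi_1+\bar\bl)\leq\Delta(\ba,\bl)$ for all $\bl\in\Lambda^2$.
In view of \eqref{eq:lower} and \eqref{eq:half}, the pair $\ba$ is admissible.
Finally, $a_1-a_2\in2\xi_1+2\Gamma=\delta_0+2\Gamma$.
Since $\delta_0$ was arbitrary, $(\mathrm P_2)$ holds.
\end{proof}

\begin{lemma}\label{lem:fail}
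If $\Lambda=3\Gamma$, then no nonzero $\delta\in\Gamma$ satisfies \eqref{eq:P2}.
In particular, $(\mathrm P_2)$ fails.
\end{lemma}

\begin{proof}
Let $\nu$ be a shortest nonzero vector of $\Gamma$ with $\langle\delta,\nu\rangle\geq|\nu|^2$.
It exists because $\delta$ itself satisfies this inequality.
We claim that $\dist(\nu/2,\Gamma)=|\nu|/2$.
Otherwise there is $\gamma\in\Gamma$ with $|\gamma|^2+|\nu-\gamma|^2<|\nu|^2$.
Both $\gamma$ and $\nu-\gamma$ are then nonzero and shorter than $\nu$, so that
\begin{align*}
\langle\delta,\nu\rangle=\langle\delta,\gamma\rangle+\langle\delta,\nu-\gamma\rangle<|\gamma|^2+|\nu-\gamma|^2<|\nu|^2,
\end{align*}
a contradiction.
Now take $\mu=-3\nu$ in \eqref{eq:P2}.
The left-hand side is at most $\frac32|\nu|^2$, whereas the right-hand side is at least $\dist(3\nu/2,3\Gamma)^2=\frac94|\nu|^2$.
\end{proof}

Combining theorem \ref{thm:law} with lemmas \ref{lem:min}, \ref{lem:nec}, and \ref{lem:fail}, and raising degrees where necessary, we obtain the classification.

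\begin{theorem}\label{thm:class}
Let $A$ be a polarized tropical abelian variety of any dimension and of level $N\geq3$, with unit $o$.
A complete addition law of bidegree $(m,n)$ exists if and only if the conditions {\rm(i)--(iii)} of lemma \ref{lem:nec} hold.
In particular, it exists exactly for the following bidegrees.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
&$2o\in\Gamma$&$2o\notin\Gamma$\\\hline
$N\geq4$&$m,n\geq2$&$m,n\geq2$ and $(m,n)\neq(2,2)$\\
$\Lambda=3\Gamma$&$m,n\geq3$&$m,n\geq3$
\end{tabular}
\end{center}
For any base point free $A$, with no assumption on the level, a complete addition law of bidegree $(2,2)$ exists if and only if $2o\in\Gamma$ and $(\mathrm P_2)$ holds.
\end{theorem}

Thus the bidegree in corollary \ref{cor:hesse} is the least possible in each variable separately, and the restriction $N\geq4$ in \eqref{eq:ell} is sharp.

\begin{remark}
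Let $r$ be the covering radius of $\Gamma$.
Every class of $\Gamma/2\Gamma$ contains a vector $\delta$ with $|\delta|\leq2r$, and the right-hand side of \eqref{eq:P2} is at most $|\mu|^2/4+r^2$.
Hence $(\mathrm P_2)$ holds whenever all the nonzero vectors of $\Lambda$ have length at least $9r$.
Complete biquadratic laws therefore exist for many polarizations which are not divisible at all.
\end{remark}

\subsection{Biquadratic laws at level three}
Although one biquadratic law does not suffice for $\Lambda=3\Gamma$, finitely many do.
Assume $\Lambda\subset3\Gamma$ and $2o\in\Gamma$, and let $Q_\alpha$ be defined as in corollary \ref{cor:biq}.
For $\delta\in o+\Gamma$ put
\begin{align*}
F^\delta_k(x,y):=\max\left\{Q_\alpha(x)+Q_\beta(y)\ \middle|\ \alpha,\beta\in\tfrac12\Gamma,\ \alpha+\beta\in k+o+\Lambda,\ \alpha-\beta\in\delta+\Lambda\right\}.
\end{align*}
This depends only on $\delta$ modulo $\Lambda$.

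Suppose that $\delta$ is a point of $o+\Gamma$ nearest to $u-v$, and put $w:=u-v-\delta$.
Let $\ba$ and $\bb$ be the minimal pairs occurring in $Q_\alpha$ and $Q_\beta$.
By \eqref{eq:M} and the parallelogram law, $2|u|^2+2|v|^2-F^\delta_k(\vartheta(u),\vartheta(v))$ is the minimum of
\begin{align}
|u+v-\alpha-\beta-\bar\bl-\bar\bmu|^2+|w-z|^2+\Delta(\ba,\bl)+\Delta(\bb,\bmu)
\label{eq:piece}
\end{align}
over $\alpha$, $\beta$, and $\bl,\bmu\in\Lambda^2$, where $z:=\alpha-\beta-\delta+\bar\bl-\bar\bmu\in\frac12\Lambda$.
The terms with $\alpha-\beta=\delta$ and $\bl=\bmu=0$ show that this minimum is at most $d_k(u+v-o)+|w|^2$.

For the reverse inequality, note that $z\equiv\bar\bl+\bar\bmu$ modulo $\Lambda$.
By lemma \ref{lem:osc}, the first term of \eqref{eq:piece} is at least $d_k(u+v-o)-\omega_\Lambda(z)$.
Since $2z/3\in\Gamma$, the choice of $\delta$ gives $2\langle w,z\rangle\leq\frac23|z|^2$.
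By \eqref{eq:half}, the second term is therefore at least $|w|^2+\frac13\omega_\Lambda(z)$.
By \eqref{eq:pen}, \eqref{eq:omW}, and subadditivity, the sum of the last two terms is at least
\begin{align*}
\tfrac23\,\omega_\Lambda(\bar\bl)+\tfrac23\,\omega_\Lambda(\bar\bmu)\geq\tfrac23\,\omega_\Lambda(z).
\end{align*}
Hence the minimum equals $d_k(u+v-o)+|w|^2$, which proves the following theorem.

\begin{theorem}\label{thm:three}
Let $\Lambda\subset3\Gamma$ and $2o\in\Gamma$.
The family $F^\delta$ is valid at $(u,v)$ whenever $\delta$ is a point of $o+\Gamma$ nearest to $u-v$.
In particular, for $\Lambda=3\Gamma$ the domains of validity of the $3^g$ biquadratic families $F^\delta$ cover $A\times A$.
\end{theorem}

For the tropical Hesse curve, $F^\delta$ with $\delta=(l+\frac12)\kappa$ is the family $H^l$ of \eqref{eq:nobe}, up to a constant.
By theorem \ref{thm:nobe} any two of the $H^l$ cover $\bar C_\kappa\times\bar C_\kappa$, and by theorem \ref{thm:class} no single biquadratic family does.
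The least number of biquadratic laws on $\bar C_\kappa$ is therefore two, as in the theorem of Bosma and Lenstra \cite{BL95}.

%-------------------------------------%
\section{Ultradiscretization of addition formulae}
%-------------------------------------%
\subsection{Theta functions}
For $\varepsilon>0$ and $a\in K$ consider
\begin{align*}
\theta_a(u):=\sum_{p\in a+\Lambda}\exp\frac{2\langle p,u\rangle-|p|^2}{\varepsilon}\qquad(u\in\C^g),
\end{align*}
where the inner product is extended bilinearly.
These are the theta functions with characteristics of the complex abelian variety $\C^g/(\Lambda+\pi i\varepsilon\Gamma^*)$, where $\Gamma^*$ is the dual lattice of $\Gamma$.
For real $u$ we have $\varepsilon\log\theta_a(u)\to\vartheta_a(u)$ as $\varepsilon\to0$.
Put $q:=e^{-1/\varepsilon}$ and, for real $u$,
\begin{align*}
D_a(u):=q^{|u|^2}\theta_a(u)=\sum_{p\in a+\Lambda}q^{|u-p|^2}.
\end{align*}

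Let $\mathcal O$ be the ring of series $\sum_rc_rq^r$ with $c_r\in\Z$ and $r\in\R$, which have finitely many exponents below any bound and converge absolutely for small $q>0$.
Denote the least exponent of $B\in\mathcal O$ by $\ord B$, with $\ord0=\infty$.
Then $\varepsilon\log|B|\to-\ord B$.
The \emph{termwise ultradiscretization} of a polynomial $\sum B_{\ba,\bb}\prod_ix_{a_i}\prod_jy_{b_j}$, written with distinct monomials and with coefficients in $\mathcal O$, is the tropical polynomial $\max(-\ord B_{\ba,\bb}+x_\ba+y_\bb)$.

\subsection{Lifting of the complete addition law}
Let $A$ be of level $N\geq3$, and keep the assumptions and notation of section \ref{sec:formula}.
For triples we take the minimal ones.
Then
\begin{align}
\Delta(\ba(\alpha),\bl)>0\qquad\mbox{unless $\lambda_1=\cdots=\lambda_m$},
\label{eq:strict}
\end{align}
and likewise for $\bb(\beta)$.
For $m=3$ this follows from \eqref{eq:pen}.
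For $m=2$ it follows from \eqref{eq:P2} if $\mu\notin2\Lambda$.
If $\mu=2\nu$ with $0\neq\nu\in\Lambda$, it follows from $\Delta=2(\frac12|\nu|^2+\langle\delta,\nu\rangle)+|\nu|^2\geq|\nu|^2$.

For $\alpha\in\frac1m\Gamma/\Lambda$ and $\ba=\ba(\alpha)$, define
\begin{align*}
\Theta_\alpha(u):=\sum_{\nu\in\Lambda}q^{m|u-\alpha-\nu|^2},
\qquad
\Pi_\alpha(u):=q^{-W(\ba)}\prod_iD_{a_i}(u)=\sum_{\bl\in\Lambda^m}q^{m|u-\alpha-\bar\bl|^2+\Delta(\ba,\bl)}.
\end{align*}
We group the last sum into cosets of the diagonal $\Lambda\subset\Lambda^m$ and obtain
\begin{align*}
\Pi_\alpha=\Theta_\alpha+\sum_{\alpha'}U_{\alpha\alpha'}\Theta_{\alpha'},
\qquad
U_{\alpha\alpha'}:=\sum q^{\Delta(\ba(\alpha),\bl)},
\end{align*}
where the sum defining $U_{\alpha\alpha'}$ runs over the nontrivial cosets with $\alpha+\bar\bl\equiv\alpha'$ modulo $\Lambda$.
The entries of the finite matrix $U$ lie in $\mathcal O$, and they have positive order by \eqref{eq:strict}.
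Hence $\sum_{j\geq0}(-U)^j$ has entries in $\mathcal O$ and expresses the $\Theta_\alpha$ in terms of the $\Pi_\alpha$.
In particular, the $\Pi_\alpha$ are linearly independent for small $q$, and so they come from distinct monomials.
Define $\Theta'_\beta$ and $\Pi'_\beta$ in the same way from $n$ and $\bb(\beta)$.

Now put $S(u,v):=\sum_{(\xi,\eta)\in J}q^{R(u-\xi,v-\eta)}$.
This series converges, since $R$ is positive definite for $(m,n)\neq(2,2)$ and equals $|u-v|^2$ for $m=n=2$.
By \eqref{eq:square},
\begin{align}
D_k(u+v-o)\,S(u,v)=\sum_{I_k}q^{m|u-\alpha|^2+n|v-\beta|^2+c}.
\label{eq:prod}
\end{align}
The group $\Lambda\times\Lambda$ acts on $I_k$ by $(\sigma,\xi,\eta)\mapsto(\sigma+\nu+\nu',\xi+\nu,\eta+\nu')$.
This action translates $(\alpha,\beta)$ by $(\nu,\nu')$ and preserves $c$, so each orbit contributes $q^c\,\Theta_\alpha(u)\Theta'_\beta(v)$ to \eqref{eq:prod}.
For $m=n=2$ there are finitely many orbits.
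Otherwise an orbit is determined by the classes of $\alpha$ and $\beta$ together with $\rho$, and $c$ is a positive multiple of $|\rho|^2$.
In either case the coefficient of $\Theta_\alpha\Theta'_\beta$ lies in $\mathcal O$.
Passing to the $\Pi_\alpha$ and $\Pi'_\beta$, we get a finite sum
\begin{align}
D_k(u+v-o)\,S(u,v)=\sum_{\alpha,\beta}B_k(\alpha,\beta)\,\Pi_\alpha(u)\,\Pi'_\beta(v),
\qquad B_k(\alpha,\beta)\in\mathcal O.
\label{eq:B}
\end{align}

Each factor $U$ in the geometric series, and each factor of its counterpart for $\beta$, performs one of the two steps in lemma \ref{lem:maj}.
Thus, if $q^{c'}$ occurs in $B_k(\alpha,\beta)$, the triple $(\alpha,\beta,c')$ arises from a triple \eqref{eq:abc} by finitely many such steps and translations by $\Lambda\times\Lambda$.
It is therefore a majorant of $T_k$, and lemma \ref{lem:maj} gives
\begin{align}
T_k(u,v)\leq\min_{\alpha,\beta}\left(\ord B_k(\alpha,\beta)+M_{\ba(\alpha)}(u)+M_{\bb(\beta)}(v)\right).
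\label{eq:ineq}
\end{align}
Conversely, the terms of \eqref{eq:prod} are positive and one of them is $q^{T_k(u,v)}$.
Hence
\begin{align*}
q^{T_k(u,v)}\leq\sum_{\alpha,\beta}|B_k(\alpha,\beta)|\,\Pi_\alpha(u)\,\Pi'_\beta(v).
\end{align*}
Applying $-\varepsilon\log$ and letting $\varepsilon\to0$, we see that \eqref{eq:ineq} is an equality.

Finally, define
\begin{align*}
G_k(x,y):=\sum_{\alpha,\beta}q^{-W(\ba(\alpha))-W(\bb(\beta))}B_k(\alpha,\beta)\prod_ix_{a_i(\alpha)}\prod_jy_{b_j(\beta)}.
\end{align*}
By \eqref{eq:B}, we have $G_k(\theta(u),\theta(v))=\theta_k(u+v-o)\Phi(u,v)$ with $\Phi:=q^{|u+v-o|^2-m|u|^2-n|v|^2}S$.
This identity extends analytically to complex $u$ and $v$.
By the equality in \eqref{eq:ineq} and by \eqref{eq:TM}, the termwise ultradiscretization of $G_k$ takes the same value as \eqref{eq:F} at $(\vartheta(u),\vartheta(v))$.
Higher bidegrees are reached by multiplying by powers of $x_0$ and $y_0$.
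We have thus proved the following theorem.

\begin{theorem}\label{thm:lift}
Let $A$ be of level $N\geq3$, and let $(m,n)$ be any bidegree allowed by theorem \ref{thm:class}.
There are polynomials $G_k$ $(k\in K)$ of bidegree $(m,n)$ with coefficients in $\mathcal O$ which have the following properties.
\begin{enumerate}
\item[\rm(i)] For all small $\varepsilon>0$ we have
\begin{align*}
G_k(\theta(u),\theta(v))=\theta_k(u+v-o)\,\Phi(u,v)\qquad(u,v\in\C^g),
\end{align*}
where $\Phi$ is an entire function, independent of $k$ and positive on $\R^g\times\R^g$.
\item[\rm(ii)] The termwise ultradiscretization of $(G_k)_{k\in K}$ is a complete addition law on $A$.
\end{enumerate}
\end{theorem}

This is consistent with the lower bound $g+1$ of \cite{AKR12}.
The law $(G_k)$ does have exceptional pairs, namely the zeros of $\Phi$, but none of them lies in $\R^g\times\R^g$.
Its coefficients need not be positive; the theorem says that the resulting cancellations do not affect the limit.

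%-------------------------------------%
\section{Conclusion}
%-------------------------------------%
We constructed a single max-plus addition formula for every tropical abelian variety of level at least three, and determined all the bidegrees in which such a formula exists.
The answer is governed by the symmetry of the unit and by the lattice inequality \eqref{eq:P2}.
This inequality can be met at every level $N\geq4$, but not for three times a principal polarization.
For the tropical Hesse pencil, the three biquadratic formulae are replaced with one bicubic formula, and neither degree can be lowered.
We also showed that each possible bidegree is realized by the termwise ultradiscretization of one classical addition formula.

For $\Lambda=3\Gamma$ and $2o\in\Gamma$, the least number of biquadratic laws needed to cover $A\times A$ lies between $2$ and $3^g$, and it equals $2$ on the tropical Hesse curve.
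We have not determined it for $g\geq2$.
It would be interesting to know how it compares with the classical bound $g+1$.

\begin{thebibliography}{99}
\bibitem{AKR12}
C.~Arene, D.~Kohel and C.~Ritzenthaler, Complete addition laws on abelian varieties, LMS J. Comput. Math. 15 (2012) 308--316.
\bibitem{AD09}
M.~Artebani and I.~Dolgachev, The Hesse pencil of plane cubic curves, Enseign. Math. 55 (2009) 235--273.
\bibitem{BL95}
W.~Bosma and H.~W.~Lenstra, Jr., Complete systems of two addition laws for elliptic curves, J. Number Theory 53 (1995) 229--240.
\bibitem{CS13}
M.~Chan and B.~Sturmfels, Elliptic curves in honeycomb form, arXiv:1203.2356.
\bibitem{FRSS}
T.~Foster, J.~Rabinoff, F.~Shokrieh and A.~Soto, Non-Archimedean and tropical theta functions, arXiv:1705.08212.
\bibitem{IT08}
R.~Inoue and T.~Takenawa, A tropical analogue of Fay's trisecant identity and the ultra-discrete periodic Toda lattice, arXiv:0806.3318.
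\bibitem{KKNT09}
K.~Kajiwara, M.~Kaneko, A.~Nobe and T.~Tsuda, Ultradiscretization of a solvable two-dimensional chaotic map associated with the Hesse cubic curve, Kyushu J. Math. 63 (2009) 315--338.
\bibitem{KY}
S.~Kawaguchi and K.~Yamaki, Effective faithful tropicalizations and embeddings for abelian varieties, arXiv:2412.18192.
\bibitem{LR85}
H.~Lange and W.~Ruppert, Complete systems of addition laws on abelian varieties, Invent. Math. 79 (1985) 603--610.
\bibitem{MZ08}
G.~Mikhalkin and I.~Zharkov, Tropical curves, their Jacobians and theta functions, Contemp. Math. 465 (2008) 203--230.
\bibitem{Mumford66}
D.~Mumford, On the equations defining abelian varieties. I, Invent. Math. 1 (1966) 287--354.
\bibitem{N08}
A.~Nobe, Ultradiscrete QRT maps and tropical elliptic curves, J. Phys. A 41 (2008) 125205.
\bibitem{N11}
A.~Nobe, On the addition formula for the tropical Hesse pencil, arXiv:1512.08063.
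\bibitem{N11b}
A.~Nobe, The group law on the tropical Hesse pencil, arXiv:1111.0131.
\bibitem{Sumi}
K.~Sumi, Tropical theta functions and Riemann--Roch inequality for tropical abelian surfaces, arXiv:1809.10987.
\bibitem{Vigeland09}
M.~D.~Vigeland, The group law on a tropical elliptic curve, Math. Scand. 104 (2009) 188--204.
\end{thebibliography}

\end{document}
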